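\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\col}{col}
\newcommand*{\norm}[1]{\left\|#1\right\|}
\newcommand{\F}{\mathbb{F}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{Double Balanced Sets in High Dimensional Expanders,\\ One Edge at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kaufman and Mass stated that small double balanced sets of $k$-faces have unique-neighbor-like expansion in one-sided local spectral expanders, and derived a lower bound on the weight of cohomology classes. We give a short argument for both results. It follows one correlation along a random face, and its only spectral input is a mixing inequality for a single edge of a link.

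For two-sided expanders and for partite one-sided expanders we obtain the original constants or better. For arbitrary one-sided expanders we lose a factor of $2^{\binom{k+2}{2}}$, and we show that some loss is necessary: in that generality the expansion theorems are false as originally stated. The bound on cohomologies is still recovered in full there when the coboundary expansion constant of the links is at most $2^{-\binom{k+2}{2}}$. For larger constants we recover it only up to the above factor.
\end{abstract}

\section{Introduction}
A recurring theme in the study of high dimensional expanders is that expansion of the links forces small sets of faces to expand. This led to bounded degree cosystolic expanders~\cite{KKL14,EK16}, with constants that decay doubly exponentially in the dimension. Kaufman and Mass~\cite{KM22} isolated a pseudorandomness condition, double balance, that avoids this decay. Their main theorems say that small double balanced sets have unique-neighbor-like expansion, and hence that cohomology classes are heavy.

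The known proofs~\cite{KM22,DD24} analyze random walks between faces of different dimensions. In this work we avoid these walks, and apply the definition of spectral expansion to one edge at a time. The heart of the proof is a pair of inequalities, \eqref{eq:spectral-step} and~\eqref{eq:balance-step}, each proved in a few lines. The argument also shows where one-sided expansion is weaker than two-sided expansion, and this leads to a correction of the original statements.

\subsection{Double balanced sets}
Let $X$ be a $d$-dimensional simplicial complex and let $f$ be a set of $k$-faces, $1\le k<d$, of weight $\norm{f}$. For a face $\sigma$, the number $\norm{f_\sigma}$ is the probability that a random $k$-face through $\sigma$ is in $f$. For $u\in\sigma$, the number $\norm{(f_{\sigma\setminus u})^u}$ is the probability that a random $(k+1)$-face through $\sigma$ is in $f$ once $u$ is deleted from it.

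\begin{definition}[Double balanced sets~\cite{KM22}]\label{def:balanced}
The set $f$ is \emph{$\alpha$-double balanced in dimension $\ell$} if every $\sigma\in X(\ell)$ satisfies
\begin{equation}\label{eq:balanced}
\norm{f_\sigma}\le\alpha\E_{u\in\sigma}\norm{(f_{\sigma\setminus u})^u}.
\end{equation}
It is \emph{$\alpha$-double balanced} if this holds for all $0\le\ell<k$.
\end{definition}

Informally, $f$ can be dense around $\sigma$ only if it stays dense when one vertex of $\sigma$ is traded for a fresh one. The two sides of~\eqref{eq:balanced} average to $\norm{f}$ and $\alpha\norm{f}$, so $\alpha\ge1$ whenever $f$ is non-empty.

\subsection{$\delta_1$-expansion of small double balanced sets}
Let $\delta_1(f)$ be the set of $(k+1)$-faces with exactly one $k$-face in $f$. Its weight is at most $(k+2)\norm{f}$. In the statements below, $X$ is a $\lambda$-one-sided local spectral expander with $\lambda$ sufficiently small, and
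\[
K=\begin{cases}1&\text{if $X$ is $\lambda$-two-sided or partite,}\\[2pt] 2^{\binom{k+2}{2}}&\text{otherwise.}\end{cases}
\]
The partite case includes the complexes of~\cite{KO18} and the partite Ramanujan complexes of~\cite{LSV05}.

\begin{theorem}[Nearly optimal $\delta_1$-expansion]\label{intro:optimal}
If $f$ is $\alpha$-double balanced and $\norm{f}\le\frac{\varepsilon}{K(k+1)\alpha^k}$, then $\norm{\delta_1(f)}\ge(1-2\varepsilon)(k+2)\norm{f}$.
\end{theorem}

\begin{theorem}[Some $\delta_1$-expansion]\label{intro:some}
If $f$ is $\alpha$-double balanced and $\norm{f}\le\frac{1-\varepsilon}{K(k+1)\alpha^k}$, then $\norm{\delta_1(f)}\ge\frac{\varepsilon}{2}(k+2)\norm{f}$.
\end{theorem}

With $K=1$ these strengthen~\cite[Theorems~4.1 and~4.2]{KM22}. The first allows sets that are larger by a factor of $k+1$, and the second replaces $\norm{\delta_1(f)}>0$ by a linear bound.

The theorems of~\cite{KM22} are stated without the factor $K$ for all one-sided expanders. Their proof relies on~\cite[Lemma~4.7]{KM22}, which says that $\norm{f^u}$ rarely exceeds $\norm{f}$ by much. That lemma holds for two-sided expanders but not for one-sided ones. In the complete tripartite $2$-complex, which is a $\lambda$-one-sided expander for every $\lambda>0$, the edges between two of the parts have $\norm{f}=1/3$, while $\norm{f^u}=1$ on the whole third part. We show that the statements themselves must be changed.

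\begin{theorem}[A loss is necessary]\label{intro:counter}
For every large even $k$ there is an $\alpha$ such that arbitrarily good one-sided local spectral expanders can contain a non-empty $\alpha$-double balanced set $f$ with $\norm{f}\le k^{-k/5}\alpha^{-k}$ and $\delta_1(f)=\emptyset$.
\end{theorem}

\subsection{Application to minimal distance of cohomologies}
Over $\F_2$, a cocycle has $\delta_1(f)=\emptyset$. Kaufman and Mass observed that if the links are coboundary expanders, then the lightest cocycle in a cohomology class is double balanced. It therefore cannot be small.

\begin{theorem}[Lower bound on cohomology elements]\label{intro:cohomology}
If the links of $X$ are $\beta$-coboundary expanders, then every $k$-cocycle that is not a coboundary has weight at least
\[
(1-\varepsilon)\,\frac{\beta^{k-1}\max\{\beta,1\}}{K\,(k+1)!}.
\]
\end{theorem}

\begin{remark*}
The bound stated in~\cite[Theorem~5.2]{KM22} is $(1-\varepsilon)\beta^k/(k+1)!$. Theorem~\ref{intro:cohomology} gives it for two-sided expanders, for partite one-sided expanders, and for all one-sided expanders when $\beta\le2^{-\binom{k+2}{2}}$. In the remaining case we fall short of it, by a factor of at most $2^{\binom{k+2}{2}}$. We neither prove nor refute the stated constant in that case, and the original proof does not cover it. Our bound is still an exponential improvement on the earlier bound of about $(\beta^k/k!)^{2^k}$~\cite{KM21}.
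\end{remark*}

\subsection{Relation to previous proofs}
The proof in~\cite{KM22} defines dense faces in every dimension, with a decreasing sequence of thresholds. It bounds their weight by Chebyshev's inequality and the expansion of complement walks~\cite{DD19}.

The closest work to ours is that of Dikstein and Dinur~\cite[Section~3.3]{DD24}, on which~\cite{KM25} also builds. The idea of replacing dense faces by second moments is theirs: their chain of norms is our sequence $T(j,j)$, and~\eqref{eq:balance-step} is their way of using balance. To pass from one norm to the next they introduce averaging operators and an operator inequality. We replace that part by the scalar recurrence~\eqref{eq:spectral-step}, and read off $\delta_1$-expansion from its last term. In our notation, their comparison amounts to $T(j,k+1)\le T(j,j)+O(\lambda)\norm{f}$. They use it for one-sided expanders, but it cannot hold for all sets in all such expanders, since it would give $K=1$ and contradict Theorem~\ref{intro:counter}. So it cannot be quoted to close the remaining case above.

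Exposing one vertex at a time is familiar from the analysis of swap walks~\cite{DD19,GLL22,Hop24}, and the bound for a colored edge in Lemma~\ref{lem:partite} appears in~\cite{DD19}. The factor $2$ in Lemma~\ref{lem:edge} is the one known from correlation bounds for matroids and Lorentzian polynomials~\cite{HSW22,BH20}. The signature condition that we check in Section~\ref{sec:counter} comes from the same theory.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and proves the mixing inequality for an edge. Section~\ref{sec:delta1} proves Theorems~\ref{intro:optimal} and~\ref{intro:some}, and Section~\ref{sec:cohomology} proves Theorem~\ref{intro:cohomology}. These sections use no outside results. Section~\ref{sec:counter} proves Theorem~\ref{intro:counter} and is not needed for the others.

\section{Preliminaries}\label{sec:prelim}

\subsection{Simplicial complexes}
Throughout, $X$ is a finite pure $d$-dimensional complex with a probability distribution of full support on its top faces. The set of faces with $k+1$ vertices is $X(k)$, and $X(-1)=\{\emptyset\}$. A \emph{random ordered $m$-face} consists of the first $m+1$ vertices of a random top face, listed in a uniformly random order. The complex is \emph{partite} if its vertices have $d+1$ colors and every top face has one vertex of each color.

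We identify a set $f\subseteq X(k)$ with its indicator, a $k$-cochain over $\F_2$. Its weight $\norm{f}$ is the probability that a random $k$-face is in $f$. The coboundary is $\delta f(\rho)=\sum_{u\in\rho}f(\rho\setminus u)\bmod 2$. Among the $k$-cochains, the kernel of $\delta$ is $Z^k(X)$ and the image of $\delta$ is $B^k(X)$.

\subsection{Links, localization and restriction}
The link of $\sigma$ is $X_\sigma=\{\rho\setminus\sigma : \sigma\subseteq\rho\in X\}$, with the distribution obtained by conditioning on $\sigma$. If some vertices of a random ordered face are conditioned to form $\sigma$, the other vertices form a random ordered face of $X_\sigma$.

The \emph{localization} of $f$ is the cochain $f_\sigma(\rho)=f(\sigma\cup\rho)$ on $X_\sigma$. In particular $\norm{f_\emptyset}=\norm{f}$, and $\norm{f_\sigma}=f(\sigma)$ for $\sigma\in X(k)$. The \emph{restriction} $f^u$ is the set of $k$-faces of $X_u$ that are in $f$. Weights of localizations and restrictions are measured in the corresponding link.

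\subsection{Coboundary expansion and minimal cochains}
A $k$-cochain $f$ is \emph{minimal} if $\norm{f}\le\norm{f+b}$ for all $b\in B^k(X)$. A complex is a \emph{$\beta$-coboundary expander} if $\norm{\delta f}\ge\beta\norm{f}$ for every minimal cochain $f$ below the top dimension.

\subsection{Local spectral expansion}
Let $0<\lambda<1$. The complex $X$ is a \emph{$\lambda$-one-sided local spectral expander} if the following holds in every link of dimension at least $1$, including $X_\emptyset=X$. For a random ordered edge $(u,v)$ and every real function $\theta$ on the vertices,
\begin{equation}\label{eq:one-sided}
\E[\theta(u)\theta(v)]\le(\E\theta)^2+\lambda\Var\theta .
\end{equation}
That is, the nontrivial eigenvalues of the underlying graph are at most $\lambda$. It is \emph{$\lambda$-two-sided} if they are also at least $-\lambda$.

\begin{lemma}[Mixing on an edge]\label{lem:edge}
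Let $(u,v)$ be a random ordered edge in a link of $X$. Let $\phi,\psi$ take values in $[0,1]$, and put $a=\E\phi(u)$ and $b=\E\psi(v)$. Then
\begin{equation}\label{eq:edge}
\E[\phi(u)\psi(v)]\le c\,ab+\gamma\,\frac{a+b}{2},
\end{equation}
where $(c,\gamma)=(1,\lambda)$ if $X$ is $\lambda$-two-sided, and $(c,\gamma)=(2,6\sqrt\lambda)$ if $X$ is $\lambda$-one-sided.
\end{lemma}

\begin{proof}
Note that $\E\phi^2\le a$ and $\E\psi^2\le b$. In the two-sided case the covariance of $\phi(u)$ and $\psi(v)$ is at most $\lambda\sqrt{ab}$, which suffices.

In the one-sided case assume $a,b>0$. Put $x=a+\sqrt{\lambda a}$, $y=b+\sqrt{\lambda b}$ and $\theta=\phi/x+\psi/y$. By the triangle inequality, $\E\theta+\sqrt{\lambda\E\theta^2}\le2$. Since $\phi,\psi\ge0$, \eqref{eq:one-sided} gives
\[
\frac{2}{xy}\E[\phi(u)\psi(v)]\le\E[\theta(u)\theta(v)]\le4 .
\]
Finally, $2xy=2ab+2\sqrt{\lambda ab}\,(\sqrt a+\sqrt b+\sqrt\lambda)\le2ab+6\sqrt{\lambda ab}$.
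\end{proof}

\section{$\delta_1$-expansion for small double balanced sets}\label{sec:delta1}
In this section and the next, $X$ is a $d$-dimensional $\lambda$-one-sided local spectral expander and $1\le k<d$. We set
\[
(c,\gamma)=\begin{cases}(1,\lambda)&\text{if $X$ is $\lambda$-two-sided,}\\ (1,d\lambda)&\text{if $X$ is partite,}\\ (2,6\sqrt\lambda)&\text{otherwise,}\end{cases}
\qquad N=\binom{k+2}{2},\qquad K=c^N .
\]
The following statement contains both Theorem~\ref{intro:optimal} and Theorem~\ref{intro:some}.

\begin{theorem}[$\delta_1$-expansion]\label{thm:delta1}
Let $f\subseteq X(k)$ be $\alpha_\ell$-double balanced in dimension $\ell$, with $\alpha_\ell\ge1$, for each $0\le\ell<k$. Then
\[
\norm{\delta_1(f)}\ge(k+2)\norm{f}\Big(1-(k+1)K\alpha_0\cdots\alpha_{k-1}\big(\norm{f}+N\gamma\big)\Big).
\]
\end{theorem}

Let $(v_0,\dots,v_{k+1})$ be a random ordered $(k+1)$-face, and write $\tau_i=\{v_1,\dots,v_i\}$. The \emph{collision probability} of $f$ is
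\[
\col(f)=\Pr\big[\tau_k\cup v_0\in f\text{ and }\tau_{k+1}\in f\big].
\]
The proof has two parts. The first bounds $\delta_1(f)$ in terms of $\col(f)$, and the second bounds $\col(f)$.

\subsection{Part I - Bound $\delta_1(f)$ by the collision probability}

\begin{proposition}\label{prop:part1}
Every $f\subseteq X(k)$ satisfies $\norm{\delta_1(f)}\ge(k+2)\big(\norm{f}-(k+1)\col(f)\big)$.
\end{proposition}

\begin{proof}
Let $Z$ count the $k$-faces of $\{v_0,\dots,v_{k+1}\}$ that are in $f$. By symmetry, $\E Z=(k+2)\norm{f}$ and $\E[Z(Z-1)]=(k+2)(k+1)\col(f)$. Take expectations in $\mathbf 1[Z=1]\ge Z-Z(Z-1)$.
\end{proof}

\subsection{Part II - Bound the collision probability}

\begin{proposition}\label{prop:part2}
Under the assumptions of Theorem~\ref{thm:delta1},
\[
\col(f)\le K\alpha_0\cdots\alpha_{k-1}\norm{f}\big(\norm{f}+N\gamma\big).
\]
\end{proposition}

\begin{proof}
Write $g(\sigma)=\norm{f_\sigma}$. For $0\le j\le k$ and $j\le i\le k+1$ define
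\[
T(j,i)=\E\big[g(\tau_j\cup v_0)\,g(\tau_i)\big].
\]
Then $T(0,0)=\norm{f}^2$ and $T(k,k+1)=\col(f)$. Averaging over $v_0$ shows that $T(j,j)=\E[g(\tau_j)^2]$.

\emph{Expansion moves along a row.} Let $j\le i\le k$ and condition on $v_1,\dots,v_i$. Then $(v_0,v_{i+1})$ is a random ordered edge in the link of $\tau_i$. Apply Lemma~\ref{lem:edge} to $\phi(v_0)=g(\tau_j\cup v_0)$ and $\psi(v_{i+1})=g(\tau_i\cup v_{i+1})$. Here $b=g(\tau_i)$, so over the choice of $v_1,\dots,v_i$ the product $ab$ averages to $T(j,i)$. Each of $a$ and $b$ averages to $\norm{f}$. Hence
\begin{equation}\label{eq:spectral-step}
T(j,i+1)\le c\,T(j,i)+\gamma\norm{f}.
\end{equation}

\emph{Balance moves to the next row.} Let $j<k$ and $\sigma=\tau_j\cup v_0$. This is a random $j$-face, and $v_0$ is a uniformly random vertex of it. Also, $\norm{(f_{\tau_j})^{v_0}}$ is the expectation of $f(\tau_{k+1})$ given $v_0,\dots,v_j$. Multiplying~\eqref{eq:balanced} by $g(\sigma)$ and averaging gives
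\begin{equation}\label{eq:balance-step}
T(j+1,j+1)=\E[g(\sigma)^2]\le\alpha_j\E\big[g(\sigma)f(\tau_{k+1})\big]=\alpha_j\,T(j,k+1).
\end{equation}

Now go from $T(0,0)$ to $T(k,k+1)$, row after row. This uses~\eqref{eq:spectral-step} exactly $\sum_{j=0}^k(k+1-j)=N$ times, and~\eqref{eq:balance-step} once for each $j<k$. All the multipliers are at least $1$, so
\[
T(k,k+1)\le c^N\alpha_0\cdots\alpha_{k-1}\big(\norm{f}^2+N\gamma\norm{f}\big).
\]
This proves the proposition for $(c,\gamma)=(1,\lambda)$ and $(c,\gamma)=(2,6\sqrt\lambda)$. For partite complexes, cross each row using the next lemma in place of~\eqref{eq:spectral-step}.
\end{proof}

\begin{lemma}\label{lem:partite}
If $X$ is partite, then $T(j,k+1)\le T(j,j)+(k+1-j)\,d\lambda\norm{f}$.
\end{lemma}

\begin{proof}
First, \eqref{eq:edge} holds with $(c,\gamma)=(1,d\lambda)$ when the edge $(u,v)$ is conditioned on the colors of $u$ and $v$. To see this, let the link have $q\le d+1$ colors. Apply~\eqref{eq:one-sided} to the function that equals $\phi-a$ on the color of $u$, equals $\psi-b$ on the color of $v$, and vanishes elsewhere. This gives $\frac{2}{q(q-1)}\big(\E[\phi(u)\psi(v)]-ab\big)\le\lambda(a+b)/q$, as required.

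Let $\chi$ be the list of colors of $v_0,\dots,v_{k+1}$, which is independent of the random top face. Define $T'(j,i)$ like $T(j,i)$, with $g(\tau_i)$ replaced by $\E[f(\tau_{k+1})\mid\chi,v_1,\dots,v_i]$. The proof of~\eqref{eq:spectral-step}, conditioned also on $\chi$, gives $T'(j,i+1)\le T'(j,i)+d\lambda\norm{f}$. Since $T'(j,k+1)=T(j,k+1)$, it remains to show that $T'(j,j)\le T(j,j)$.

Fix $\tau_j$, and let $x$ be a color that does not appear in it. Let $p_x^+$ be the probability that a random $k$-face through $\tau_j$ is in $f$ given that it has a vertex of color $x$, and let $p_x^-$ be the same probability given that it has none. If $x$ is the color of $v_0$, then the contribution of $\tau_j$ to $T'(j,j)$ is $\E_x[p_x^+p_x^-]$. Both $p_x^+$ and $p_x^-$ average over $x$ to $g(\tau_j)$. For each $x$, the number $g(\tau_j)$ is a convex combination of the two, so it lies between them. Therefore
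\[
\E_x[p_x^+p_x^-]-g(\tau_j)^2=\E_x\big[(p_x^+-g(\tau_j))(p_x^--g(\tau_j))\big]\le0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems~\ref{thm:delta1}, \ref{intro:optimal} and~\ref{intro:some}}
Theorem~\ref{thm:delta1} follows by substituting Proposition~\ref{prop:part2} in Proposition~\ref{prop:part1}. Given $d\ge2$, $\alpha\ge1$ and $0<\varepsilon<1$, choose $\lambda=\lambda(d,\alpha,\varepsilon)$ so that $(k+1)K\alpha^kN\gamma\le\varepsilon/2$ for all $k<d$, in all three cases. Every $\alpha$-double balanced $f$ then satisfies
\[
\norm{\delta_1(f)}\ge(k+2)\norm{f}\Big(1-\frac\varepsilon2-K(k+1)\alpha^k\norm{f}\Big),
\]
which gives Theorems~\ref{intro:optimal} and~\ref{intro:some}.\qed

\section{Cohomologies are double balanced}\label{sec:cohomology}
The first statement of this section is due to Kaufman and Mass~\cite[Theorem~5.1]{KM22}. We include its proof for completeness.

\begin{theorem}[Minimal cocycles are double balanced]\label{thm:balanced}
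Let $f\in Z^k(X)$ be minimal and let $\ell<k$. If the links of the $\ell$-faces are $\beta$-coboundary expanders, then $f$ is $\frac{\ell+1}{\beta}$-double balanced in dimension $\ell$.
\end{theorem}

\begin{proof}
Let $\sigma\in X(\ell)$. Given a $(k-\ell-2)$-cochain $b$ on $X_\sigma$, put $\tilde b(\sigma\cup\rho)=b(\rho)$, and let $\tilde b$ vanish on faces that do not contain $\sigma$. Adding $\delta\tilde b$ to $f$ adds $\delta b$ to $f_\sigma$ and changes nothing else. Hence $f_\sigma$ is minimal.

For $\rho\in X_\sigma(k-\ell)$, the equation $\delta f(\sigma\cup\rho)=0$ reads $\delta(f_\sigma)(\rho)=\sum_{u\in\sigma}f((\sigma\setminus u)\cup\rho)\bmod2$. By coboundary expansion and the union bound,
\[
\beta\norm{f_\sigma}\le\norm{\delta(f_\sigma)}\le\sum_{u\in\sigma}\norm{(f_{\sigma\setminus u})^u}.\qedhere
\]
\end{proof}

Theorem~\ref{intro:cohomology} follows from the next bound by taking $\lambda$ small in terms of $d$, $\beta$ and $\varepsilon$. The case $k=0$ is empty, since $X$ is connected.

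\begin{theorem}[Lower bound on cohomology elements]\label{thm:cohomology}
Assume that the link of every non-empty face is a $\beta$-coboundary expander. Then every $f\in Z^k(X)\setminus B^k(X)$ satisfies
\[
\norm{f}\ge\frac{\beta^{k-1}\max\{\beta,1-\lambda\}}{K\,(k+1)!}-N\gamma .
\]
\end{theorem}

\begin{proof}
We may replace $f$ by the lightest cocycle in its class, which is minimal and non-empty. Theorem~\ref{thm:balanced} allows $\alpha_\ell=(\ell+1)/\beta$, and these numbers are at least $1$ because $f$ is non-empty.

For $\ell=k-1$ we may also use $1-\lambda$ in place of $\beta$. Indeed, the minimal cochain $f_\sigma$ is then a set of vertices of weight $s\le1/2$, and~\eqref{eq:one-sided} gives $\norm{\delta(f_\sigma)}\ge2(1-\lambda)s(1-s)\ge(1-\lambda)s$. So we may take $\alpha_0\cdots\alpha_{k-1}=k!/(\beta^{k-1}\max\{\beta,1-\lambda\})$.

Since $f$ is a cocycle, $\delta_1(f)=\emptyset$. Theorem~\ref{thm:delta1} now gives $(k+1)K\alpha_0\cdots\alpha_{k-1}(\norm{f}+N\gamma)\ge1$, which is the claim.
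\end{proof}

\section{Small double balanced sets that do not expand}\label{sec:counter}
This section proves the precise form of Theorem~\ref{intro:counter}. For large $k$ it contradicts Theorems~4.1 and~4.2 of~\cite{KM22}, taken with $d=k+1$ and $\varepsilon=1/4$.

\begin{theorem}[A loss is necessary]\label{thm:counter}
For every sufficiently large even $k$ there is $\alpha\ge1$ with the following property. For every $\lambda>0$ there are a $(k+1)$-dimensional $\lambda$-one-sided local spectral expander $X$, with the uniform distribution on its top faces, and an $\alpha$-double balanced set $f\subseteq X(k)$, such that
\[
0<\norm{f}\le k^{-k/5}\alpha^{-k}\qquad\text{and}\qquad\delta_1(f)=\emptyset .
\]
\end{theorem}

Write $k=2r$. We fix a rational $p>0$ that is small in terms of $r$, and then let $n\to\infty$ with $pn$ an integer. The vertices are divided into classes $A,B,S_1,\dots,S_r$ of sizes $n,rpn,pn,\dots,pn$. We call the classes $S_i$ \emph{special}. For a set of vertices $\rho$, let $s(\rho)$ be the number of its special vertices, and let $e(\rho)$ be $s(\rho)$ minus the number of special classes that it meets. Put
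\[
w(\rho)=\begin{cases}2^{-e(\rho)}\sqrt{(r+1-s(\rho))!}&\text{if }e(\rho)\le1,\\0&\text{otherwise.}\end{cases}
\]
Each set $\rho$ of $k+2$ vertices becomes a top face of $X$ independently with probability $w(\rho)/w(\emptyset)$. The weights are chosen so that special vertices attract each other, by an amount that one-sided expansion still permits.

A \emph{core} consists of $r$ vertices of $B$ and one vertex of each special class. Let $f$ be the set of $k$-faces that contain a core. A $(k+1)$-face that contains a core has two vertices outside it, and deleting either one leaves a member of $f$. Hence $\delta_1(f)=\emptyset$.

The following two facts hold with probability $1-o(1)$, and we fix an outcome that satisfies both. They follow from the Chernoff bound and the matrix Bernstein inequality, respectively, with a union bound over polynomially many events.
\begin{enumerate}
\item[(F1)] For every set $\sigma$ of at most $k+1$ vertices, the number of top faces through $\sigma$ whose other vertices lie in prescribed classes is $1+o(1)$ times its mean. (Each mean is $0$ or $\Omega(n)$.) In particular, $\sigma$ is a face exactly when $w(\sigma)>0$.
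\item[(F2)] For every $\tau\in X(k-1)$, the adjacency matrix of the graph $X_\tau$ is within $o(n)$ of its mean in operator norm.
\end{enumerate}

\subsection{Part I - The complex is a one-sided expander}
We use Oppenheim's trickling down theorem~\cite{Opp18}. It says that if all links of dimension at least $1$ in a $d$-dimensional complex are connected, and those of dimension $1$ have second eigenvalue at most $\eta$, where $0<\eta<1/d$, then the complex is an $\frac{\eta}{1-(d-1)\eta}$-one-sided local spectral expander.

\begin{lemma}\label{lem:counter-spectral}
$X$ is an $o(1)$-one-sided local spectral expander.
\end{lemma}

\begin{proof}
Fix $\tau\in X(k-1)$, and write $\tau+x$ for $\tau$ with one more vertex from the class $x$. On the classes with $w(\tau+x)>0$ define
\[
R_{xy}=\frac{w(\tau)\,w(\tau+x+y)}{w(\tau+x)\,w(\tau+y)} .
\]
We claim that $R\preceq J$, where $J$ is the all-ones matrix. The rows of $J-R$ indexed by $A$ and $B$ vanish, so it is enough to test vectors $z$ supported on special classes. Say that $m$ special classes miss $\tau$. Let $P$ be the sum of $z$ over these classes, and let $Q$ be its sum over the others.

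Suppose that $e(\tau)=0$. If $m=0$, the special block of $R$ is zero. Otherwise put $\theta=\sqrt{1+1/m}$. An entry of the special block is $0$ if both classes meet $\tau$, is $\theta/2$ on the diagonal of a missing class, and is $\theta$ in all other cases. By Cauchy--Schwarz, $z^{\mathsf T}Rz\le\theta\big((1-\frac1{2m})P^2+2PQ\big)$, and so
\[
(P+Q)^2-z^{\mathsf T}Rz\ge\big(Q-(\theta-1)P\big)^2+\theta\Big(1+\frac1{2m}-\theta\Big)P^2\ge0 .
\]

Suppose that $e(\tau)=1$. Then the only special classes that occur are the $m$ missing ones, and their diagonal entries are $0$. If $m\le1$ there is nothing to prove. If $m\ge2$, the off-diagonal entries equal $\sqrt{m/(m-1)}$, so $z^{\mathsf T}Rz\le\sqrt{m/(m-1)}\,(1-1/m)P^2\le P^2$. This proves the claim.

By the claim and (F2), the adjacency matrix of $X_\tau$ is at most a rank one matrix plus $o(n)I$. All its degrees are $\Omega(n)$ by (F1), so its normalized second eigenvalue is at most $o(1)$. The links of smaller faces are connected, because each of their vertices is adjacent to all their other vertices in $A$. The trickling down theorem finishes the proof.
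\end{proof}

\subsection{Part II - The set is small and double balanced}
We write $\approx$ for equality up to a factor of $1+O_r(p)+o(1)$.

\begin{lemma}\label{lem:counter-balanced}
For small $p$ and large $n$, the set $f$ is $\frac{3}{rp}$-double balanced, and
\[
\norm{f}\approx\frac{(k+1)!}{r!}\cdot\frac{r^rp^k}{\sqrt{(r+1)!}} .
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be a face with $j\le k$ vertices. Suppose first that $\sigma$ is not contained in a core. Then it has a vertex $u$ in $A$, or in a class where it has more vertices than a core does. A superset of $\sigma$ that contains a core still contains one after $u$ is deleted. Hence $\norm{(f_{\sigma\setminus u})^u}\ge\norm{f_\sigma}$, and~\eqref{eq:balanced} holds with $\alpha=k$, which is at most $3/(rp)$ for small $p$.

Now let $\sigma$ lie in a core, with $b\le r$ vertices in $B$ and $t\le r$ special vertices, so that $j=b+t$. List the other $k+2-j$ vertices of a random top face through $\sigma$ in random order. By (F1), a given sequence of classes has probability
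\[
\approx\frac{w(\text{the resulting top face})}{w(\sigma)}\prod_{x\text{ in the sequence}}\frac{|x|}{n},
\]
because the normalizing sum is dominated by the sequence $A,\dots,A$. For the same reason, the main contribution to each event below comes from supplying the missing vertices of a core and taking all other vertices from $A$. Counting the orders of these vertices gives
\[
\norm{f_\sigma}\approx\frac{(k+1-j)!}{(r-b)!}\cdot\frac{r^{r-b}p^{k-j}}{w(\sigma)} .
\]
The case $\sigma=\emptyset$ is the estimate of $\norm{f}$.

When $u\in\sigma$ is deleted, one more vertex from its class must be supplied. The resulting top face has $w=1$ if $u\in B$, and $w=1/2$ if $u$ is special. Therefore
\[
\frac{\norm{(f_{\sigma\setminus u})^u}}{\norm{f_\sigma}}\approx
\begin{cases}\dfrac{k+2-j}{r-b+1}\,rp\ \ge\ rp&\text{if }u\in B,\\[10pt]
\dfrac{k+2-j}{2}\,p\ \ge\ \dfrac{(r-b)p}{2}&\text{if $u$ is special.}\end{cases}
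\]
Since $t\le r$, these lower bounds sum over $u\in\sigma$ to $\frac p2\big(2br+t(r-b)\big)\ge\frac{rp}{2}\,j$. So the average ratio is at least $rp/3$ for small $p$ and large $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}
Take $\alpha=3/(rp)$, which does not depend on $n$. By Lemma~\ref{lem:counter-balanced} and $(2r)!/r!\le(2r)^r$,
\[
\norm{f}\,\alpha^k\approx\frac{(2r+1)!}{r!}\cdot\frac{9^r}{r^r\sqrt{(r+1)!}}\le\frac{(2r+1)\,18^r}{\sqrt{(r+1)!}}=k^{-k/4+o(k)} .
\]
For large $k$, small $p$ and large $n$, this is below $k^{-k/5}$. By Lemma~\ref{lem:counter-spectral}, increasing $n$ makes $X$ a $\lambda$-one-sided local spectral expander for any given $\lambda>0$.\qed

\begin{thebibliography}{HSW22}

\bibitem[BH20]{BH20}
P.~Br\"and\'en and J.~Huh. Lorentzian polynomials. \emph{Annals of Mathematics} 192 (2020), 821--891.

\bibitem[DD19]{DD19}
Y.~Dikstein and I.~Dinur. Agreement testing theorems on layered set systems. FOCS 2019.

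\bibitem[DD24]{DD24}
Y.~Dikstein and I.~Dinur. Coboundary and cosystolic expansion without dependence on dimension or degree. RANDOM 2024. arXiv:2304.01608.

\bibitem[EK16]{EK16}
S.~Evra and T.~Kaufman. Bounded degree cosystolic expanders of every dimension. STOC 2016.

\bibitem[GLL22]{GLL22}
T.~Gur, N.~Lifshitz and S.~Liu. Hypercontractivity on high dimensional expanders. STOC 2022.

\bibitem[Hop24]{Hop24}
M.~Hopkins. Hypercontractivity on HDX II: Symmetrization and $q$-norms. arXiv:2408.16687.

\bibitem[HSW22]{HSW22}
J.~Huh, B.~Schr\"oter and B.~Wang. Correlation bounds for fields and matroids. \emph{Journal of the European Mathematical Society} 24 (2022).

\bibitem[KKL14]{KKL14}
T.~Kaufman, D.~Kazhdan and A.~Lubotzky. Isoperimetric inequalities for Ramanujan complexes and topological expanders. arXiv:1409.1397.

\bibitem[KM21]{KM21}
T.~Kaufman and D.~Mass. Unique-neighbor-like expansion and group-independent cosystolic expansion. ISAAC 2021. arXiv:2211.09482.

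\bibitem[KM22]{KM22}
T.~Kaufman and D.~Mass. Double balanced sets in high dimensional expanders. RANDOM 2022. Statement numbers refer to arXiv:2211.09485.

\bibitem[KM25]{KM25}
T.~Kaufman and D.~Mass. Improved small set expansion in high dimensional expanders. arXiv:2512.10385.

\bibitem[KO18]{KO18}
T.~Kaufman and I.~Oppenheim. Construction of new local spectral high dimensional expanders. STOC 2018.

\bibitem[LSV05]{LSV05}
A.~Lubotzky, B.~Samuels and U.~Vishne. Explicit constructions of Ramanujan complexes of type $\tilde A_d$. \emph{European Journal of Combinatorics} 26 (2005).

\bibitem[Opp18]{Opp18}
I.~Oppenheim. Local spectral expansion approach to high dimensional expanders part I: Descent of spectral gaps. \emph{Discrete \& Computational Geometry} 59 (2018).

\end{thebibliography}

\end{document}
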